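\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\c{\operatorname{c}}
\def\height{\operatorname{ht}}
\def\Spec{\operatorname{Spec}}
\def\init{\operatorname{in}}
\def\LT{\operatorname{LT}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}

\begin{document}

\title{Gr\"obner deformations and connectedness without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Varbaro's inequality
$\c(P/\init_\omega(I))\geq\min\{\c(P/I),\dim P/I-1\}$, where $I$ is any
ideal of a polynomial ring $P$ over any field, $\omega$ is a positive
weight vector and $\c$ is the connectivity dimension. The proof uses
only Noether normalization, basic dimension theory and Krull's
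intersection theorem. It involves no cohomology, no completion and no
earlier connectedness theorem.
\end{abstract}

\section*{Introduction}

The following notation is fixed once and for all:
\begin{itemize}
\item[(a)] $k$ is any field and $P=k[x_1,\ldots,x_n]$;
\item[(b)] $I$ is an ideal of $P$, not necessarily homogeneous;
\item[(c)] $\omega=(\omega_1,\ldots,\omega_n)$ is a vector of positive
integers.
\end{itemize}

Kalkbrener and Sturmfels \cite{KS} discovered that, over an
algebraically closed field, the initial ideals of a prime ideal are
connected in codimension $1$. Gr\"abe \cite{Gr} showed that the initial
ideal inherits connectedness in codimension $1$ from $I$. Varbaro
\cite[Theorem 2.5]{Va} then obtained the general statement below, in
which $\c(\cdot)$ is the connectivity dimension recalled in Section
\ref{sec1}. Our purpose is to give it a simpler proof.

\vspace{2mm}

\noindent{\bf Theorem \ref{main}.} \emph{We have
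$\c(P/\init_\omega(I))\geq\min\{\c(P/I),\dim P/I-1\}$. In particular
$\c(P/\init_\omega(I))\geq\c(P/I)-1$, with strict inequality when $I$
has at least two minimal primes.}

\vspace{2mm}

The earlier arguments rest on substantial theorems. Kalkbrener and
Sturmfels use the connectedness theorem of Fulton and Hansen. Taylor
\cite[Appendix 1]{HT} reproved their result with local cohomology.
Varbaro follows her approach: he passes to a completion and applies a
form of Grothendieck's Connectedness Theorem
\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}, which he derives from
the Mayer--Vietoris sequence and the Hartshorne--Lichtenbaum vanishing
theorem. In each case the difficulty is to show that a hypersurface
section of an irreducible cone is connected in codimension $1$. We
prove this directly, by a computation in a single graded component of
the ring (Proposition \ref{key}).

The closest argument we know is the proof of Grothendieck's theorem in
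characteristic $p$ presented in Huneke's survey \cite[Theorem 6.5]{Hu}.
There a disconnection produces a relation on parameters, which becomes
trivial in the absolute integral closure $R^+$ by the theorem of
Hochster and Huneke that $R^+$ is a big Cohen--Macaulay algebra. Our
relation (\ref{rel}) is taken from that argument, whose Cohen--Macaulay
case is an instance of Hartshorne's theorem \cite{Ha}. Our contribution
is to notice that no Cohen--Macaulay algebra is needed, in any
characteristic. It suffices to trivialize the relation up to a
multiplier $s$, provided that $s$ is chosen first and the equation of
the hypersurface is then raised to a high power. The two devices
involved are well known. The multiplier comes from the colon-capturing
argument of tight closure theory \cite{HH}. The choice of the power is
a graded form of Chevalley's lemma, familiar from proofs of the
Hartshorne--Lichtenbaum theorem (see \cite[Chapter 8]{BS}).

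Section \ref{sec1} treats hypersurface sections of graded domains. In
Section \ref{sec2} we deduce the theorem, by the usual homogenization
and the usual reduction to irreducible components, and we record its
consequences for prime and for Cohen--Macaulay ideals.

\section{On connectivity in graded domains}\label{sec1}

We agree that the empty space is not connected and has dimension $-1$.
The \emph{connectivity dimension} $\c(T)$ of a noetherian space $T$ is
the least dimension of a closed subset $Z$ such that $T\setminus Z$ is
not connected. Taking $Z=T$ shows that $\c(T)\leq\dim T$. One calls $T$
\emph{connected in codimension $1$} if $\c(T)\geq\dim T-1$. For a ring
$R$ we put $\c(R)=\c(\Spec R)$.

In this section $A=\bigoplus_{j\geq0}A_j$ is a \emph{positively graded
domain}, by which we mean a graded domain, finitely generated over
$A_0=k$. Besides Krull's height and intersection theorems, we use the
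following textbook facts (for the last two see \cite[1.5.6, 1.5.10 and
1.5.17]{BH}).
\begin{itemize}
\item[(i)] The dimension of a finitely generated domain over $k$ is its
transcendence degree, and $\height\p+\dim A/\p=\dim A$ for every prime
$\p$ of $A$.
\item[(ii)] Minimal primes of homogeneous ideals are homogeneous. If a
proper homogeneous ideal of $A$ lies in none of finitely many primes,
then it contains a homogeneous element outside all of them.
\item[(iii)] A \emph{homogeneous system of parameters}, that is, a
sequence of $\dim A$ homogeneous elements of positive degree generating
an ideal of height $\dim A$, is algebraically independent over $k$, and
$A$ is a finite module over the polynomial ring it generates.
\end{itemize}

The point of the following standard lemma is that $s$ does not depend
on the exponents.

\begin{lem}\label{colon}
Let $t,u,v$ be part of a homogeneous system of parameters of $A$. There
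is a homogeneous element $s\neq0$ of $A$ such that, for all
$m,l\geq1$ and all $a\in A$,
\[ v^la\in(t^m,u^l)\quad\Longrightarrow\quad sa\in(t^m,u^l). \]
\end{lem}

\begin{proof}
Let $S$ be the polynomial ring generated by the system of parameters,
and let $F\subseteq A$ be the free $S$-module spanned by a maximal
$S$-linearly independent set of homogeneous elements. Then $A/F$ is a
finitely generated graded torsion $S$-module, so $sA\subseteq F$ for
some homogeneous $s\neq0$ in $S$. If $v^la\in(t^m,u^l)A$, then
$v^l(sa)\in(t^m,u^l)F$. As $t,u,v$ are distinct variables of $S$, the
element $v$ is a nonzerodivisor on $F/(t^m,u^l)F$. Hence
$sa\in(t^m,u^l)F$.
\end{proof}

We can now prove the case of Grothendieck's theorem that we need.

\begin{prop}\label{key}
Let $t\in A$ be a nonzero homogeneous element of positive degree, and
let $Z\subseteq\Spec A$ be closed with $\dim Z\leq\dim A-3$. Then
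$V(t)\setminus Z$ is connected.
\end{prop}

\begin{proof}
The minimal primes of $(t)$ have height $1$, so they lie outside $Z$;
in particular $V(t)\setminus Z\neq\emptyset$. Suppose that
$V(t)\setminus Z$ is the disjoint union of two nonempty closed subsets.
Each of them contains a minimal prime of $(t)$, say $\p$ and $\q$. Let
$J\subseteq\p$ and $K\subseteq\q$ be the intersections of the minimal
primes of $(t)$ in the first and in the second subset. These ideals are
homogeneous, $JK\subseteq\sqrt{(t)}$, and $V(J+K)\subseteq Z$. Thus
$J+K$ is a proper ideal of height at least $3$.

Extend $t$ to a homogeneous system of parameters $t,u,v,\ldots$ by
choosing each element outside the minimal primes of the ideal generated
by the previous ones. Since $\height(J+K)\geq3$, we can take
$u,v\in J+K$. Note that $u\notin\p$ and $u\notin\q$.

Let $s$ be given by Lemma \ref{colon} and put $\delta=\deg s$. The
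finite-dimensional vector spaces $A_\delta\cap t^mA_\p$ decrease with
$m$, and their intersection is zero by Krull's intersection theorem.
The same holds for $\q$. So we can fix $m$ such that
\begin{equation}\label{zero}
A_\delta\cap t^mA_\p=0\qquad\text{and}\qquad A_\delta\cap t^mA_\q=0.
\end{equation}

Choose $r\geq1$ with $J^rK^r\subseteq(t^m)$ and put $l=2r$. As
$(J+K)^l\subseteq J^r+K^r$, we can write
\[ u^l=f+g,\qquad v^l=f'+g',\qquad f,f'\in J^r,\quad g,g'\in K^r, \]
with $f,g\in A_{l\deg u}$. Then
\begin{equation}\label{rel}
v^lf-u^lf'=fg'-f'g\in(t^m).
\end{equation}
By Lemma \ref{colon}, $sf\in(t^m,u^l)$. Comparing degrees, we find
$b\in A_\delta$ such that
\begin{equation}\label{split}
sf\equiv bu^l,\qquad\text{and hence}\qquad sg\equiv(s-b)u^l
\pmod{t^m}.
\end{equation}

In $A_\p$ the element $u$ is a unit and $f$ is not, so $g=u^l-f$ is a
unit. Since $fg\in(t^m)$, we get $f\in t^mA_\p$, and then (\ref{split})
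gives $b\in t^mA_\p$. Symmetrically, $g\in t^mA_\q$ and
$s-b\in t^mA_\q$. Now (\ref{zero}) forces $b=0$ and $s-b=0$, which
contradicts $s\neq0$.
\end{proof}

\section{Connectivity of Gr\"obner deformations}\label{sec2}

Grade $P$ by $\deg x_i=\omega_i$. For $0\neq f\in P$, the initial form
$\init_\omega(f)$ is the nonzero homogeneous component of $f$ of highest
degree. The ideal $\init_\omega(I)$ is generated by the initial forms of
the nonzero elements of $I$. For $X=V(I)\subseteq\Spec P$ we put
\[ \init X=V(\init_\omega(I)). \]
Because $\init_\omega(f^m)=\init_\omega(f)^m$, this set depends only on
$\sqrt I$, that is, only on $X$. Clearly $X\subseteq Y$ implies
$\init X\subseteq\init Y$. The next lemma is well known, and we include
a proof for completeness.

\begin{lem}\label{deform}
Let $X$ and $Y$ be closed subsets of $\Spec P$.
\begin{itemize}
\item[(1)] $\init(X\cup Y)=\init X\cup\init Y$.
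\item[(2)] If $X$ is irreducible, then $\init X$ is homeomorphic to
$V(t)\subseteq\Spec A$, for a positively graded domain $A$ of dimension
$\dim X+1$ and some $0\neq t\in A_1$.
\item[(3)] $\dim\init X=\dim X$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The inclusion $\supseteq$ is clear. The other one follows from
$\init_\omega(I)\init_\omega(I')\subseteq\init_\omega(II')$, where
$X=V(I)$ and $Y=V(I')$.

(2) Write $X=V(\wp)$ with $\wp$ prime. Let $R=P/\wp$, and let
$R_{\leq j}$ be the image in $R$ of the polynomials of degree at most
$j$. For an indeterminate $t$, set
\[ A=\bigoplus_{j\geq0}R_{\leq j}\,t^j
=k[\,t,\ \overline{x}_1t^{\omega_1},\ldots,\overline{x}_nt^{\omega_n}]
\subseteq R[t]. \]
This is a positively graded domain with the same fraction field as
$R[t]$, so $\dim A=\dim X+1$. Consider the graded surjection
$P\to A/tA$ given by $x_i\mapsto\overline{x}_it^{\omega_i}$. A
homogeneous $h\neq0$ of degree $j$ is in its kernel if and only if
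$\overline h\in R_{\leq j-1}$, that is, if and only if
$h=\init_\omega(f)$ for some $f\in\wp$. Hence
$A/tA\cong P/\init_\omega(\wp)$.

(3) We may assume $X\neq\emptyset$ and then, by (1), that $X$ is
irreducible. In the notation of (2), the minimal primes of $tA$ have
height $1$, so $\dim\init X=\dim A-1=\dim X$.
\end{proof}

\begin{thm}[Varbaro]\label{main}
We have
\[ \c(P/\init_\omega(I))\geq\min\{\c(P/I),\ \dim P/I-1\}. \]
In particular $\c(P/\init_\omega(I))\geq\c(P/I)-1$, with strict
inequality when $I$ has at least two minimal primes.
\end{thm}

\begin{proof}
The case $I=P$ is trivial. Otherwise let $X_1,\ldots,X_r$ be the
irreducible components of $X=V(I)$, and put
$e=\min\{\c(X),\dim X-1\}\geq\c(X)-1$. If $r>1$, then removing the
proper closed subset $X_i\cap\bigcup_{j\neq i}X_j$ of $X_i$ disconnects
$X$, so $\c(X)\leq\dim X_i-1$ for every $i$, and $e=\c(X)$. Thus the
second assertion follows from the first. Moreover, whatever $r$ is, we
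have $e\leq\dim X_i-1$ for every $i$.

Let $Z\subseteq\init X$ be closed with $\dim Z<e$. We must show that
$W=(\init X)\setminus Z$ is connected. By Lemma \ref{deform} (1), $W$
is the union of the sets $W_i=(\init X_i)\setminus Z$. Since
$\dim Z\leq\dim X_i-2$, each $W_i$ is connected by Lemma
\ref{deform} (2) and Proposition \ref{key}. In particular
$W\neq\emptyset$.

Suppose that $W$ is the disjoint union of nonempty closed subsets $U$
and $U'$. Each $W_i$ lies in exactly one of them. Let $Y$ be the union
of the $X_i$ with $W_i\subseteq U$, and $Y'$ the union of the remaining
components. Then $X\setminus(Y\cap Y')$ is disconnected, so
$\dim(Y\cap Y')\geq\c(X)\geq e$. On the other hand
$(\init Y)\setminus Z=U$ and $(\init Y')\setminus Z=U'$ are disjoint,
whence
\[ \init(Y\cap Y')\subseteq\init Y\cap\init Y'\subseteq Z. \]
Lemma \ref{deform} (3) gives $\dim(Y\cap Y')\leq\dim Z<e$, a
contradiction.
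\end{proof}

\subsection{Monomial orders, prime ideals and Cohen--Macaulay ideals}

Let $\prec$ be a monomial order on $P$, and let $\LT_\prec(I)$ be the
corresponding initial ideal. There is a vector $\omega$ of positive
integers with $\LT_\prec(I)=\init_\omega(I)$ (see
\cite[Proposition 1.11]{St}). So Theorem \ref{main} contains the
following statement.

\begin{cor}
For every monomial order $\prec$,
\[ \c(P/\LT_\prec(I))\geq\min\{\c(P/I),\ \dim P/I-1\}. \]
\end{cor}

We also recover the connectedness theorem of \cite{KS}, over any field,
and its Cohen--Macaulay counterpart from \cite{Va}.

\begin{cor}
If $P/I$ is connected in codimension $1$, then so are
$P/\init_\omega(I)$ and $P/\LT_\prec(I)$. This applies when $I$ is
prime, and when $I$ is a graded ideal with $P/I$ Cohen--Macaulay.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma
\ref{deform} (3). If $I$ is prime, then $\c(P/I)=\dim P/I$. A
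Cohen--Macaulay positively graded $k$-algebra is connected in
codimension $1$ by Hartshorne's theorem \cite{Ha}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. P. Brodmann, R. Y. Sharp, \emph{Local cohomology: an
algebraic introduction with geometric applications}, Cambridge
University Press, 1998.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{Gr} H.-G. Gr\"abe, \emph{Two remarks on independent sets},
J. Algebraic Combin. 2 (1993), 137--145.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968; arXiv:math/0511279.

\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and
connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem{HH} M. Hochster, C. Huneke, \emph{Tight closure, invariant
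theory, and the Brian\c{}on--Skoda theorem}, J. Amer. Math. Soc. 3
(1990), 31--116.

\bibitem{HT} C. Huneke, \emph{Lectures on local cohomology}, with
Appendix 1 by A. Taylor, Contemp. Math. 436 (2007), 51--99.

\bibitem{Hu} C. Huneke, \emph{Absolute integral closure},
arXiv:1409.0441.

\bibitem{KS} M. Kalkbrener, B. Sturmfels, \emph{Initial complexes of
prime ideals}, Adv. Math. 116 (1995), 365--376.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes},
University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{Va} M. Varbaro, \emph{Gr\"obner deformations, connectedness and
cohomological dimension}, J. Algebra 322 (2009), 2492--2507;
arXiv:0802.1800.

\end{thebibliography}

\end{document}
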